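\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}

\newcommand{\G}{\Gamma}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the spectral excess theorem\\ for normal digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Omidi proved that the simple excess and the weighted excess of a connected
digraph are at most its spectral excess, and that a normal digraph attains
either bound exactly when it is distance-regular. We give one short proof of
both variations. Earlier proofs treat the case of equality through the whole
sequence of pre-distance polynomials. We replace this by a count of dimensions:
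for every $k$ we write down a basis of the adjacency algebra in which each
matrix is supported either at distance at most $k$ or at distance more than $k$.
The case $k=0$ gives regularity, and expanding the all-ones matrix in these
bases gives distance-regularity. As an application we obtain a short proof of
the odd-girth theorem for normal digraphs.

\medskip\noindent
{\small Keywords: Spectral excess theorem, Distance-regular digraphs, Normal
digraphs, Odd-girth.}\\
{\small AMS subject classification: 05C50, 05E30}
\end{abstract}

\section{Introduction}

Let $\G$ be a digraph on $n\geq 2$ vertices, without loops or multiple arcs.
Walks, paths and cycles are directed, and $\G$ is always assumed to be (strongly)
{\it connected}. We write $\partial(u,v)$ for the distance from $u$ to $v$, $D$
for the diameter, and $\G^+_k(u)$ for the set of vertices $v$ with
$\partial(u,v)=k$. The {\it odd-girth} $g_o$ is the length of a shortest odd
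cycle. We identify graphs with digraphs in which the reverse of every arc is an
arc.

Let $A$ be the adjacency matrix of $\G$, with distinct eigenvalues
$\lambda_0,\ldots,\lambda_d$ of multiplicities $m_0,\ldots,m_d$, where
$\lambda_0$ is the spectral radius. We call $\G$ {\it normal} if $AA^t=A^tA$,
and {\it regular} if all in-degrees and out-degrees are equal. The {\it distance
matrix} $A_k$ is the $01$-matrix of the relation $\partial(u,v)=k$, so that
$A_0+\cdots+A_D$ is the all-ones matrix $J$. If $(x-\lambda_0)S(x)$ is the
minimal polynomial of $A$, then $H(x)=nS(x)/S(\lambda_0)$ is the {\it Hoffman
polynomial}. By the Perron--Frobenius theorem, $H$ is well defined and $H(A)$
has positive entries.

Suppose that $d\leq D$. For a pair with $\partial(u,v)=d$, the entry
$(A^d)_{uv}$ counts the shortest paths from $u$ to $v$. With all sums taken over
these pairs, the {\it simple excess} and the {\it weighted excess} of $\G$ are
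$$
\varepsilon_\G=\frac{\bigl(\frac1n\sum (A^d)_{uv}\bigr)^2}{\frac1n\sum 1},
\qquad
\tilde\varepsilon_\G=
\frac{\bigl(\frac1n\sum H(A)_{uv}(A^d)_{uv}\bigr)^2}{\frac1n\sum (H(A)_{uv})^2}.
$$
Both are defined to be $0$ when $d>D$. The {\it spectral excess} $\varepsilon_d$
is defined in Section 2.

Following Damerell \cite{D}, we call $\G$ {\it distance-regular} if, for each
$i$, the number $|\G^+_i(u)\cap\G^+_1(v)|$ depends only on $k=\partial(u,v)$.
(In \cite{O} this is required only for $k\geq1$ and $i\leq k+1$, which is
equivalent. The number is zero for $i>k+1$, and the case $k=0$ says that the
out-degree is constant, which follows from the case $k=1$ by summing over $i$.)

The spectral excess theorem of Fiol and Garriga \cite{FG} decides whether a
regular graph is distance-regular from its spectrum and its number of pairs at
distance $d$. Short proofs were found by van Dam \cite{v} and by Fiol, Gago and
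Garriga \cite{FGG}, and a weighted version for non-regular graphs by Lee and
Weng \cite{LW}. Omidi \cite[Theorems 4.2 and 4.6]{O} extended the theorem to
digraphs: both $\varepsilon_\G$ and $\tilde\varepsilon_\G$ are at most
$\varepsilon_d$, and for normal $\G$ either equality is equivalent to
distance-regularity. The inequalities come from an orthogonal projection, and we
keep that step from \cite{FGG,O}. The difficulty lies in the case of equality,
which leads to the following question.

\begin{question}\label{q}
Suppose that $\G$ is normal and that some non-zero matrix $p(A)$ has all its
non-zero entries at pairs at distance $d$. Why must $\G$ be distance-regular?
\end{question}

For regular graphs with $p(A)=A_d$, the answer goes back to Fiol, Garriga and
Yebra \cite{FGY}. The short proofs use the pre-distance polynomials, their
three-term recurrence, the fact that they sum to $H$, and an induction; see the
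summary in \cite{vF}. For digraphs, Omidi expands $A^tP_k(A)$ in the basis of
pre-distance polynomials $P_i$ and argues by backward induction on $k$. He then
applies a weighted characterization of weakly distance-regular digraphs, in
which regularity is derived from the Perron vectors, together with results of
Comellas et al.\ \cite{CFGM}. More recently Monzillo and Penji\'c \cite{MP1,MP2}
treated the case $p(A)=A_d$ and gave a spectral excess theorem for digraphs.
They also work with the pre-distance polynomials, and they assume regularity.

In Section 3 we answer Question \ref{q} by exhibiting $d+1$ independent matrices
in a space of dimension $d+1$; see Lemma \ref{key}. The argument uses no
orthogonal polynomials, no recurrence and no induction, and it yields regularity
on the way. Both variations follow in Section 4. Once the quantities are defined,
the only results we quote are the spectral theorem and the identity $H(A)=J$ for
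regular digraphs.

Two ingredients of Lemma \ref{key} are borrowed. Multiplying by $A^t$ to lower
distances is Omidi's idea. Multiplying $A_d$ by a polynomial of degree $j$ to
get a matrix that vanishes at distances below $d-j$ is the idea behind the
conjugate polynomials of the undirected theory; see \cite{v,FGG}. Our
contribution is the observation that plain powers suffice, because a dimension
count does the rest.

Section 5 is not needed for the main theorem. There we use Lemma \ref{key} to
reprove Omidi's extension to digraphs of the odd-girth theorem of
\cite{vH,LW,vF}.

\section{The scalar product and the spectral excess}

In this section we fix notation and recall three standard facts. All matrices
are real and indexed by the vertices. Put
$$
\langle B,C\rangle=\frac1n\tr(BC^t)=\frac1n\sum_{u,v}B_{uv}C_{uv},
\qquad \|B\|^2=\langle B,B\rangle .
$$
We say that $B$ is {\it supported at distance $k$} if $B_{uv}\neq0$ implies
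$\partial(u,v)=k$, and similarly for distance at most $k$ or at least $k$.
Matrices with disjoint supports are orthogonal. Let $\cA=\R[A]$ be the {\it
adjacency algebra}, and let $\cD$ be the span of $A_0,\ldots,A_D$.

\begin{itemize}
\item[(F1)] The matrix $A^k$ counts walks of length $k$. So it is supported at
distance at most $k$, and is positive on the pairs at distance $k$. Hence
$I,A,\ldots,A^D$ are independent, and $\dim\cA\geq D+1=\dim\cD$.
\item[(F2)] If $\G$ is normal, then $I,A,\ldots,A^d$ is a basis of $\cA$ (so
$D\leq d$), and $A^t\in\cA$. Indeed, $A$ is unitarily diagonalizable, so its
minimal polynomial has degree $d+1$, and $A^t=f(A)$ for any polynomial with
$f(\lambda_i)=\bar\lambda_i$ for all $i$. Since $A$ is real, we may replace the
coefficients of $f$ by their real parts.
\item[(F3)] If the connected digraph $\G$ is regular, then $H(A)=J$ (Hoffman and
McAndrew \cite{HM}).
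\end{itemize}

Whether or not $\G$ is normal, the minimal polynomial of $A$ has degree at least
$d+1$. So there is a unique monic polynomial $\cP_d$ of degree $d$ such that
$\cP_d(A)$ is orthogonal to $I,A,\ldots,A^{d-1}$, and the {\it spectral excess}
$$\varepsilon_d=\|\cP_d(A)\|^2$$
is positive. It is the minimum of $\|p(A)\|^2$ over the real monic polynomials
$p$ of degree $d$. For normal $\G$ we have
$\|p(A)\|^2=\frac1n\sum_i m_i|p(\lambda_i)|^2$, so $\varepsilon_d$ is determined
by the spectrum.

\section{Distance-regular digraphs}

In this section we answer Question \ref{q}. We first put the definition of
distance-regularity in matrix form. This form is known \cite{D,CFGM}, and we
include its short proof.

\begin{lemma}\label{def}
The digraph $\G$ is distance-regular if and only if it is normal and $\cA=\cD$.
\end{lemma}

\begin{proof}
Since $(A_iA^t)_{uv}=|\G^+_i(u)\cap\G^+_1(v)|$, distance-regularity means that
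$\cD A^t\subseteq\cD$. If $\G$ is normal and $\cA=\cD$, this holds by (F2).
Conversely, if it holds, then $I\in\cD$ gives $\R[A^t]\subseteq\cD$. As
$\dim\R[A^t]=\dim\cA\geq\dim\cD$, we get $\R[A^t]=\cD$. Thus $A=A_1$ is a
polynomial in $A^t$. So $\G$ is normal and $\cA\subseteq\cD$, with equality by
(F1).
\end{proof}

\begin{lemma}\label{key}
Let $\G$ be normal, and suppose that $\cA$ contains a matrix $M\neq0$ supported
at distance $d$. Then $\G$ is distance-regular, with $D=d$.
\end{lemma}

\begin{proof}
Some pair is at distance $d$, so $D=d$ by (F2). By (F1), $M$ is orthogonal to
$I,A,\ldots,A^{d-1}$. It is not orthogonal to all of $\cA$, so
$\langle M,A^d\rangle\neq0$.

For $0\leq j\leq d$ put $M_j=(A^t)^jM$, which lies in $\cA$ by (F2). If
$(M_j)_{uv}=\sum_w(A^j)_{wu}M_{wv}$ is non-zero, then some $w$ satisfies
$d=\partial(w,v)\leq j+\partial(u,v)$. So $M_j$ is supported at distance at
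least $d-j$. Moreover
$$\langle M_j,A^{d-j}\rangle=\langle M,A^d\rangle\neq0,$$
so $M_j$ has a non-zero entry at distance exactly $d-j$, where
$M_0,\ldots,M_{j-1}$ all vanish. Hence the $M_j$ are linearly independent.

Now fix $k$ with $0\leq k\leq d$, and consider the $d+1$ matrices
\begin{equation}\label{basis}
\underbrace{I,\ A,\ \ldots,\ A^k}_{\text{supported at distance}\ \leq k},
\qquad
\underbrace{M_0,\ M_1,\ \ldots,\ M_{d-k-1}}_{\text{supported at distance}\ >k}.
\end{equation}
Each group is independent, and the two groups have disjoint supports. Since
$\dim\cA=d+1$, these matrices form a basis of $\cA$.

For $k=0$, every matrix in (\ref{basis}) has constant diagonal. Hence so does
$AA^t=A^tA\in\cA$. This says that $\G$ is regular, and so $J\in\cA$ by (F3).

For any $k$, expand $J$ in the basis (\ref{basis}). Comparing supports, we see
that the first group contributes exactly $A_0+\cdots+A_k$. So all these partial
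sums lie in $\cA$, and $\cD\subseteq\cA$. Both spaces have dimension $d+1$, so
$\cD=\cA$ and Lemma \ref{def} applies.
\end{proof}

\section{The two variations of the spectral excess theorem}

In this section we prove the simple and the weighted variation together.

\begin{theorem}[Omidi \cite{O}]\label{main}
Every connected digraph $\G$ satisfies $\varepsilon_\G\leq\varepsilon_d$ and
$\tilde\varepsilon_\G\leq\varepsilon_d$. If $\G$ is normal, then the following
are equivalent:
\begin{itemize}
\item[\rm(i)] $\G$ is distance-regular;
\item[\rm(ii)] $\varepsilon_\G=\varepsilon_d$;
\item[\rm(iii)] $\tilde\varepsilon_\G=\varepsilon_d$.
\end{itemize}
\end{theorem}

\begin{proof}
If $d>D$, then both excesses are $0<\varepsilon_d$, and (i) fails by Lemma
\ref{def} because $\dim\cA>\dim\cD$. So let $d\leq D$.

For the simple excess let $W=A_d$, and for the weighted excess let $W$ be the
entrywise product of $H(A)$ and $A_d$. In both cases $W$ is non-zero and
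supported at distance $d$, so it is orthogonal to $I,A,\ldots,A^{d-1}$. By the
Cauchy--Schwarz inequality, the excess in question is
\begin{equation}\label{cs}
\frac{\langle W,A^d\rangle^2}{\|W\|^2}
=\frac{\langle W,\cP_d(A)\rangle^2}{\|W\|^2}
\leq\|\cP_d(A)\|^2=\varepsilon_d,
\end{equation}
with equality if and only if $W$ is a multiple of $\cP_d(A)$.

Let $\G$ be normal. By (F2), the multiples of $\cP_d(A)$ are precisely the
elements of $\cA$ orthogonal to $I,A,\ldots,A^{d-1}$. So equality holds in
(\ref{cs}) if and only if $W\in\cA$. If $W\in\cA$, then $\G$ is distance-regular
by Lemma \ref{key}. Conversely, if $\G$ is distance-regular, then $\cA=\cD$ by
Lemma \ref{def}. In particular $H(A)\in\cD$, so in both cases $W$ is a multiple
of $A_d$ and lies in $\cA$.
\end{proof}

\section{Normal digraphs with large odd-girth}

In this section we deduce \cite[Theorem 5.4]{O} from Lemma \ref{key}. As in
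\cite{vH,vF,O}, the starting point is the parity of short walks. Here the
minimal polynomial supplies the matrix $M$ directly, and no excess has to be
computed. A {\it generalized odd graph} is a distance-regular graph with
$g_o=2D+1$.

\begin{theorem}[Omidi \cite{O}]
A connected normal digraph is bipartite, or is a generalized odd graph, or has
$g_o\leq\min\{2d-1,2D+1\}$.
\end{theorem}

\begin{proof}
Suppose that two walks from $u$ to $v$ have lengths $a$ and $b$ of different
parity. A shortest path from $v$ to $u$ completes one of them to an odd closed
walk, which contains an odd cycle. Hence
\begin{equation}\label{par}
g_o\leq\max\{a,b\}+\partial(v,u),\qquad\text{where }\ \partial(v,u)\leq D\leq d.
\end{equation}
Let $\G$ be non-bipartite, and fix $u$. Some arc $(w,v)$ has
$\partial(u,w)\equiv\partial(u,v)\pmod 2$, and (\ref{par}) with
$a=\partial(u,w)+1$ and $b=\partial(u,v)$ gives $g_o\leq2D+1$. We may therefore
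assume that $g_o>2d-1$, which forces $g_o=2d+1$ and $D=d$. By (\ref{par}),
\begin{equation}\label{same}
\text{all walks of length at most $d$ with given ends have the same parity.}
\end{equation}

We first show that $\G$ is distance-regular. Write the minimal polynomial of $A$
as $p+q$, with $p$ even and $q$ odd, and put $B=p(A)=-q(A)$. One of $p,q$ has
degree at most $d$. So if $B=0$, that polynomial is zero and the minimal
polynomial is even or odd. Dividing by it would then express $A^{2d+1}$ through
odd powers $A^i$ with $i\leq d$. This is impossible, since these have trace zero
and $\tr A^{2d+1}>0$. Thus $B\neq0$. If $B_{uv}\neq0$, there are an even and an
odd walk from $u$ to $v$ of length at most $d+1$, and (\ref{par}) gives
$\partial(v,u)=d$. So Lemma \ref{key} applies to $M=B^t\in\cA$.

It remains to show that $\G$ is a graph. Let $(x,y)$ be an arc and put
$s=\partial(y,x)\leq d$. This arc lies on a cycle of length $s+1<g_o$, so $s$ is
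odd. Since $A^t\in\cA=\cD$ and $(A^t)_{yx}=1$, the pair $(v,u)$ is an arc
whenever $\partial(u,v)=s$. Let $v_0v_1\ldots v_{2d}v_0$ be a shortest odd
cycle. Then $\partial(v_i,v_{i+s})=s$ for all $i$, because by (\ref{same}) a
shortcut would give a shorter odd closed walk. So every $(v_{i+s},v_i)$ is an
arc.

Suppose that $s>1$, and let $j$ be the least integer with $js>d$. Then $j\leq d$
and $js\leq2d$. The walk $v_{js}v_{(j-1)s}\ldots v_0$ has length $j$, while the
walk from $v_{js}$ to $v_0$ along the cycle has length $2d+1-js\leq d$. As $s$
is odd, these lengths have different parity, contrary to (\ref{same}). Hence
$s=1$, and the reverse of every arc is an arc.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CFGM} F. Comellas, M.A. Fiol, J. Gimbert and M. Mitjana, Weakly
distance-regular digraphs, {\it J. Combin. Theory Ser. B} 90 (2004), 233--255.

\bibitem{v} E.R. van Dam, The spectral excess theorem for distance-regular
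graphs: a global (over)view, {\it Electron. J. Combin.} 15 (2008), R129.

\bibitem{vF} E.R. van Dam and M.A. Fiol, A short proof of the odd-girth theorem,
{\it Electron. J. Combin.} 19(3) (2012), P12.

\bibitem{vH} E.R. van Dam and W.H. Haemers, An odd characterization of the
generalized odd graphs, {\it J. Combin. Theory Ser. B} 101 (2011), 486--489.

\bibitem{D} R.M. Damerell, Distance-transitive and distance-regular digraphs,
{\it J. Combin. Theory Ser. B} 31 (1981), 46--53.

\bibitem{FGG} M.A. Fiol, S. Gago and E. Garriga, A simple proof of the spectral
excess theorem for distance-regular graphs, {\it Linear Algebra Appl.} 432
(2010), 2418--2422.

\bibitem{FG} M.A. Fiol and E. Garriga, From local adjacency polynomials to
locally pseudo-distance-regular graphs, {\it J. Combin. Theory Ser. B} 71
(1997), 162--183.

\bibitem{FGY} M.A. Fiol, E. Garriga and J.L.A. Yebra, Locally
pseudo-distance-regular graphs, {\it J. Combin. Theory Ser. B} 68 (1996),
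179--205.

\bibitem{HM} A.J. Hoffman and M.H. McAndrew, The polynomial of a directed graph,
{\it Proc. Amer. Math. Soc.} 16 (1965), 303--309.

\bibitem{LW} G.-S. Lee and C.-w. Weng, A spectral excess theorem for nonregular
graphs, {\it J. Combin. Theory Ser. A} 119 (2012), 1427--1431.

\bibitem{MP1} G. Monzillo and S. Penji\'c, On Hoffman polynomials of
$\lambda$-doubly stochastic irreducible matrices and commutative association
schemes, arXiv:2403.00652 (2024).

\bibitem{MP2} G. Monzillo and S. Penji\'c, On combinatorial structure and
algebraic characterizations of distance-regular digraphs, arXiv:2404.03910
(2024).

\bibitem{O} G.R. Omidi, Variations of the spectral excess theorem for normal
digraphs, arXiv:1310.7382 (2013).

\end{thebibliography}
\end{document}
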